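\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tp}{\mathrm{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tn}[1]{\|#1\|_{\mathbb{T}}}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}
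\newcommand{\Ba}{\mathbf{a}}
\newcommand{\Bb}{\mathbf{b}}
\newcommand{\Bg}{\mathbf{g}}
\newcommand{\Bh}{\mathbf{h}}
\newcommand{\Bp}{\mathbf{p}}
\newcommand{\Bs}{\mathbf{s}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\Bw}{\mathbf{w}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\By}{\mathbf{y}}
\newcommand{\Bz}{\mathbf{z}}
\newcommand{\BX}{\mathbf{X}}
\newcommand{\Bl}{\boldsymbol{\ell}}

\begin{document}

\title[Invariant planes and eigenvectors]{Invariant planes and eigenvectors of non-Hermitian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a real $n\times n$ matrix with iid, symmetrically distributed entries. Luh and O'Rourke bounded the probability that some unit eigenvector of $N$ is nearly orthogonal to a given vector $\Bb$. We give a short, self-contained proof of their theorem. The proof covers orthonormal bases of real invariant lines and planes, and so never measures how close an eigenvalue or an eigenvector is to being real. It also gives more: the bound holds down to exponentially small scales as soon as a positive proportion of the coordinates of $\Bb$ are of order one.
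\end{abstract}

\maketitle

\section{Introduction}

A unit eigenvector $\Bv$ of a matrix with iid standard complex Gaussian entries is, up to a phase, uniformly distributed on the sphere. Its inner product with the all-ones vector $\1$ is therefore of order one and is rarely very small. For discrete entries there is no rotational invariance, and it takes work even to show that $\1^\tp\Bv\neq0$.

For real symmetric random matrices, results of this kind are due to O'Rourke and Touri \cite{OT} and to Meehan and Nguyen \cite{MN}. The non-Hermitian case is the main result of Luh and O'Rourke \cite{LO}, whose numbering we take from the arXiv version. The non-degeneracy hypothesis in their theorem consists of Assumption \ref{assump} below and two further conditions, which we will not need.

\begin{theorem}[Theorems 1.5 and 1.6 in \cite{LO}] \label{thm:LO}
Let $N$ be an $n\times n$ matrix whose entries are iid copies of a symmetric random variable $\xi$ satisfying Assumption \ref{assump}, and let $B,K>1$. There are $C,c,\nu,\nu'>0$, depending only on $B$, $K$ and $\xi$, for which
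\begin{equation} \label{eq:LO}
\Prob(\exists\text{ unit eigenvector }\Bv\text{ of }N\text{ with }|\Bb^\tp\Bv|\le t)\le Cnt+\Prob(\|N\|>K\sqrt n)
\end{equation}
in each of the following cases:
\begin{enumerate}
\item $\Bb=\1$ and $t\ge e^{-cn}$;
\item $\Bb\in\C^n$ satisfies $B^{-1}\le|b_j|\le B$ for all but $m$ indices $j$, where $1\le m\le\nu\sqrt n$, and $t\ge e^{-\nu'n/m}$.
\end{enumerate}
\end{theorem}

The difficulty is that the entries of $N$ are real while its eigenvectors may be complex. The proof in \cite{LO} builds on Rudelson and Vershynin \cite{RVnogaps} and Ge \cite{Ge}. It sorts vectors by the size of their real part, by the correlation of their real and imaginary parts, and by their least common denominator. It then constructs separate nets for ``genuinely complex'' and ``essentially real'' vectors, treats eigenvalues near the real axis separately, and proves a tail bound for eigenvalue gaps. The same dichotomy appears in \cite{BR}, and a related stratification of pairs of vectors appears in \cite{Han}. We know of no other proof of Theorem \ref{thm:LO}.

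In this note we show that all of these steps can be avoided. Our proof has one short Fourier computation and two covering arguments, and it quotes no result from random matrix theory or Littlewood--Offord theory.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\hs{\cdot}$ for the Hilbert--Schmidt norm, and $[n]=\{1,\dots,n\}$. The $j$-th row of a matrix $U$ is $U_j$, and $\Bx_I$ is the restriction of a vector $\Bx$ to the coordinates in $I$. We put $\Bx\cdot\By=\Bx^\tp\By$ and $\Bx\odot\By=(x_jy_j)_j$. For a real vector $\Bx$ of any dimension, $\tn{\Bx}$ is the Euclidean distance from $\Bx$ to the integer lattice. This function is even, subadditive and $1$-Lipschitz, and $\tn{\Bx_I}\le\tn{\Bx}$.

The letters $C,c$ denote positive constants, independent of $n$, whose values may change between occurrences. Let $\EE_K$ be the event $\|N\|\le K\sqrt n$. We say that an assertion holds \emph{typically on $\EE_K$} if the probability that $\EE_K$ occurs and the assertion fails is at most $Ce^{-cn}$. Since $C$ can be increased, we always assume that $n$ is large.

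\subsection{Eigenvector results}

Throughout, $N$ is an $n\times n$ matrix whose entries are iid copies of a random variable $\xi$, called the atom variable. We call $\xi$ symmetric if $\xi$ and $-\xi$ have the same law.

\begin{assumption} \label{assump}
The variable $\xi$ is real, and for some $q\in(0,1)$ and $T\ge1$ an independent copy $\xi'$ satisfies $\Prob(1\le|\xi-\xi'|\le T)\ge q/2$.
\end{assumption}

We prove the following strengthening of Theorem \ref{thm:LO}.

\begin{theorem} \label{thm:main}
Suppose that $\xi$ is symmetric and satisfies Assumption \ref{assump}. Let $B,K\ge1$ and $\delta\in(0,1]$. There are $C,c>0$, depending only on $q,T,B,K,\delta$, with the following property. If $\Bb\in\C^n$ satisfies $B^{-1}\le|b_j|\le B$ for at least $\delta n$ indices $j$, then for all $t\ge0$,
\[
\Prob(\EE_K\text{ and }\exists\text{ unit eigenvector }\Bv\text{ of }N\text{ with }|\Bb^\tp\Bv|\le t)\le Cnt+Ce^{-cn}.
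\]
\end{theorem}

For $t\ge e^{-cn}$ the second term is absorbed by the first, which gives \eqref{eq:LO}. Both cases of Theorem \ref{thm:LO} follow on taking $\delta=\nu=1/2$ and $\nu'=c$. In the second case, the number of exceptional coordinates may now be as large as $(1-\delta)n$, and the range of $t$ no longer depends on it. We do not reprove the results of \cite{LO} on eigenvalue gaps or on directed graphs.

\subsection{Connection to control theory}

A pair $(N,\Bb)$ is called \emph{controllable} if $\Bb,N\Bb,\dots,N^{n-1}\Bb$ are linearly independent. This notion motivated \cite{LO,MN,OT}, and the case $t=0$ of Theorem \ref{thm:main} addresses it.

\begin{corollary} \label{cor:control}
Under the hypotheses of Theorem \ref{thm:main}, the pair $(N,\Bb)$ is controllable with probability at least $1-Ce^{-cn}-\Prob(\|N\|>K\sqrt n)$.
\end{corollary}

\subsection{Overview and outline}

The real and imaginary parts of an eigenvector span a real invariant subspace of dimension $k\in\{1,2\}$. An orthonormal basis of this subspace is an $n\times k$ matrix $V$ with
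\[
NV=V\Lambda,\qquad\|\Lambda\|\le\|N\|.
\]
This equation does not degenerate when the real and imaginary parts are nearly parallel, and we run the covering argument on it directly. At scale $\eps$ there are about $\eps^{-kn}$ choices of $V$ and at most about $\eps^{-4}$ choices of $\Lambda$. If $V$ has no arithmetic structure at this scale, each choice approximately solves the equation with probability about $\eps^{kn}$. The factors $\eps^{\pm kn}$ cancel. Hence we can exclude any condition on $V$ that holds for a small enough exponential fraction of all $V$.

In Section \ref{sec:planes} we carry this out and deduce that invariant lines and planes have no arithmetic structure. In Section \ref{sec:scaled} the same covering estimate gives a small ball bound for $\Bb\odot\Bv$. Section \ref{sec:complete} finishes the proofs by introducing random signs. The only other input is that all eigenspaces are one-dimensional, which we check in Appendix \ref{app}.

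Several ingredients come from earlier work. The least common denominator of a subspace, and the strategy of excluding its values scale by scale, are due to Rudelson and Vershynin \cite{RV08,RV09}. Lemma \ref{lem:smallball} is a version of their small ball estimates, proved by Gaussian smoothing as in Friedland and Sodin \cite{FS}. Counting a net by sampling a random point is in the spirit of Tikhomirov \cite{Tik}. The two-step exposure of columns in Lemma \ref{lem:short} is adapted from \cite[Section 2.1]{LO}. The random signs are used exactly as in \cite{OT,LO}, and the appendix follows the corank argument of Costello, Tao and Vu \cite{CTV}. The equation $NV=V\Lambda$ is the first step of the real Schur decomposition, which Edelman \cite{Edel} used for Gaussian matrices. Our contribution is to base the covering argument on this equation.

\section{Arithmetic Structure of Invariant Lines and Planes} \label{sec:planes}

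In this section $\xi$ satisfies Assumption \ref{assump} but need not be symmetric. We fix $K\ge1$ and $\delta\in(0,1]$, and $k$ always denotes $1$ or $2$.

\begin{definition}
A \emph{frame} is a matrix $V\in\R^{n\times k}$ with orthonormal columns. It is \emph{invariant} if $NV=V\Lambda$ for some real $k\times k$ matrix $\Lambda$. In that case $\|\Lambda\|\le\|N\|$.

A matrix $U\in\R^{n\times k}$ is \emph{$(\gamma,\mu,D)$-unstructured} if
\begin{equation} \label{eq:unstr}
\tn{U\Ba}\ge\min\{\gamma\|\Ba\|,\mu\sqrt n\}\qquad\text{for all }\Ba\in\R^k\text{ with }\|\Ba\|\le D.
\end{equation}
\end{definition}

For a frame, \eqref{eq:unstr} says that the column space has least common denominator at least $D$ in the sense of \cite{RV09}. We will establish the following.

\begin{theorem} \label{thm:planes}
There are constants $\gamma,\mu,c_0>0$ such that, typically on $\EE_K$, every invariant frame is $(\gamma,\mu,e^{c_0n})$-unstructured.
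\end{theorem}

The constant $\gamma$ is chosen in Lemma \ref{lem:short}. The constants $\mu$ and $c_0$ are then chosen, in that order, in Proposition \ref{prop:net}.

\subsection{Small Ball Probabilities}

\begin{lemma} \label{lem:smallball}
There are $\beta\in(0,1)$ and $C_1,c_1>0$, depending only on $q$ and $T$, such that the following hold for all $r,n\ge1$ and every $r\times n$ matrix $M$ of iid copies of $\xi$.
\begin{enumerate}
\item[(i)] For nonzero $\Bx\in\R^n$ and any $\By\in\R^r$,
\[ \Prob\big(\|M\Bx-\By\|\le\beta\sqrt r\,\|\Bx\|\big)\le e^{-\beta r}. \]
\item[(ii)] If $U\in\R^{n\times k}$ is $(\gamma,\mu,D)$-unstructured and $\eps\ge\mu\sqrt n/D$, then for any $Y\in\R^{r\times k}$ and $s>0$,
\[ \Prob\big(\hs{MU-Y}\le s\eps\sqrt r\big)\le e^{s^2r/2}\Big(C_1(\eps/\gamma)^k+2e^{-c_1\mu^2n}\Big)^r. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ be the characteristic function of $\xi$. Let $\tau$ have the law of $|\xi-\xi'|/2\pi$ conditioned on $1\le|\xi-\xi'|\le T$, so that $1/2\pi\le\tau\le T/2\pi$. Since $1-\cos2\pi x\ge8\tn{x}^2$, we have
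\[ 1-|\phi(x)|^2=\E\big[1-\cos(x(\xi-\xi'))\big]\ge4q\,\E\tn{\tau x}^2. \]
Together with $|\phi|\le e^{-(1-|\phi|^2)/2}$ and Jensen's inequality, this gives
\[ \prod_{j=1}^n|\phi(w_j)|\le\E\exp\big(-2q\tn{\tau\Bw}^2\big)\qquad\text{for }\Bw\in\R^n. \]
Let $\Bg\in\R^k$ be a standard Gaussian vector independent of everything else. For $W\in\R^{n\times k}$ and $Y\in\R^{r\times k}$, the identity $e^{-\|\By\|^2/2}=\E e^{i\By\cdot\Bg}$ yields
\[ \E e^{-\|(MW-Y)_l\|^2/2}\le\E\prod_{j=1}^n|\phi(W_j\cdot\Bg)|\le\Phi(W):=\E\exp\big(-2q\tn{\tau W\Bg}^2\big) \]
for each row $l$. The rows are independent, so by Markov's inequality
\begin{equation} \label{eq:markov}
\Prob\big(\hs{MW-Y}\le s\sqrt r\big)\le e^{s^2r/2}\,\Phi(W)^r.
\end{equation}

For (i), take $k=1$ and $W=\Bx/\|\Bx\|$. When $|g|\le1/T$, every coordinate of $\tau Wg$ lies in $[-1/2,1/2]$, so $\tn{\tau Wg}=\tau|g|\ge|g|/2\pi$. Hence $\Phi(W)\le e^{-c}$ with $c=c(q,T)>0$. Apply \eqref{eq:markov} with $s=\beta$, where $\beta+\beta^2/2\le c$.

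For (ii), take $W=U/\eps$. When $\|\Bg\|\le\mu\sqrt n/T$, the vector $\Ba=\tau\Bg/\eps$ has norm at most $D$, so \eqref{eq:unstr} applies to it. Therefore
\[ \Phi(W)\le\E\exp\Big(-\frac{q\gamma^2\|\Bg\|^2}{2\pi^2\eps^2}\Big)+e^{-2q\mu^2n}+\Prob\Big(\|\Bg\|>\frac{\mu\sqrt n}{T}\Big). \]
The first term is at most $(\pi\eps/(\gamma\sqrt q))^k$. The last is at most $e^{-\mu^2n/2T^2}$ because $k\le2$. Now apply \eqref{eq:markov}.
\end{proof}

\subsection{Excluding Short Integer Vectors}

We first verify \eqref{eq:unstr} for $D$ of order $\sqrt n$. The point is that an invariant line or plane is annihilated by a real quadratic polynomial in $N$.

\begin{lemma} \label{lem:short}
There is $\gamma\in(0,1/4)$, depending only on $q,T,K$, such that typically on $\EE_K$, every invariant frame $V$ satisfies $\tn{V\Ba}\ge\gamma\|\Ba\|$ whenever $\|\Ba\|\le\gamma\sqrt n$.
\end{lemma}

\begin{proof}
Put $A=N/\sqrt n$. Fix a monic real quadratic $f$ and a nonzero $\Bp\in\Z^n$ with $\|\Bp\|\le2\gamma\sqrt n$. The set $J=\{j:p_j=0\}$ has at least $n/2$ elements, and $\By=A\Bp$ depends only on the columns of $A$ outside $J$. By Lemma \ref{lem:smallball}(i), $\|\By_J\|>\beta\|\Bp\|/2$ except with probability $e^{-\beta n/2}$. Condition on the columns outside $J$, and suppose that this inequality holds. Then $f(A)\Bp$ is the sum of a fixed vector and $A'\By_J$, where $A'$ consists of the columns of $A$ in $J$. A second application of Lemma \ref{lem:smallball}(i) gives $\|f(A)\Bp\|>\beta\|\By_J\|$ except with probability $e^{-\beta n}$. Thus
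\begin{equation} \label{eq:quad}
\|f(A)\Bp\|>\beta^2\|\Bp\|/2
\end{equation}
with probability at least $1-2e^{-\beta n/2}$.

The number of choices for $\Bp$ is at most
\[ \sum_{\Bp\in\Z^n}e^{(4\gamma^2n-\|\Bp\|^2)/\gamma}=\Big(e^{4\gamma}\sum_{j\in\Z}e^{-j^2/\gamma}\Big)^n. \]
Choose $\gamma\le\beta^2/20K^2$ so small that this is at most $e^{\beta n/4}$. Except with probability $Ce^{-\beta n/4}$, inequality \eqref{eq:quad} then holds for all such $\Bp$ and all $f$ whose two lower coefficients lie in $\gamma\Z\cap[-2K^2,2K^2]$. Assume that it does and that $\EE_K$ occurs.

Suppose that $AV=V\Lambda$ for a frame $V$, and that $\Bw=V\Ba$ satisfies $\|\Bw\|\le\gamma\sqrt n$ and $\|\Bw-\Bp\|<\gamma\|\Bw\|$ for some $\Bp\in\Z^n$. Then $0<\|\Bw\|/2\le\|\Bp\|\le2\gamma\sqrt n$. Let $f_0(x)=x^{2-k}\det(x-\Lambda)$. By the Cayley--Hamilton theorem, $f_0(A)\Bw=Vf_0(\Lambda)\Ba=0$. The roots of $f_0$ have modulus at most $K$, so its coefficients are bounded by $2K^2$ and $\|f_0(A)\|\le4K^2$. Round its two lower coefficients toward zero to multiples of $\gamma$, and call the result $f$. Then
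\[ \|f(A)\Bp\|\le\|f(A)-f_0(A)\|\,\|\Bp\|+\|f_0(A)\|\,\|\Bp-\Bw\|\le(2+8)K^2\gamma\|\Bp\|, \]
which contradicts \eqref{eq:quad}.
\end{proof}

\subsection{Nets}

From now on $\gamma$ is the constant of Lemma \ref{lem:short}. The next proposition is our main estimate. It says that if an invariant frame is unstructured up to $D$, then prescribed linear forms of size at most $D$ in its rows are not close to integers.

\begin{proposition} \label{prop:net}
There are $\mu\in(0,\gamma/2)$ and $c_0\in(0,1/8)$, depending only on $q,T,K,\delta$, such that the following holds for large $n$. Let $D\le e^{c_0n}$, let $I\subset[n]$ have at least $\delta n/2$ elements, and let $\Bl_j\in\R^k$ satisfy
\[ \gamma\sqrt n/2\le\|\Bl_j\|\le D\qquad\text{for }j\in I. \]
For $U\in\R^{n\times k}$ put $L(U)=(U_j\cdot\Bl_j)_{j\in I}$. Let $\FF$ be the set of $(\gamma,\mu,D)$-unstructured frames $V\in\R^{n\times k}$ with $\tn{L(V)}\le2\mu\sqrt n$. Then
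\[ \Prob(\EE_K\text{ and some }V\in\FF\text{ is invariant})\le e^{-n}. \]
\end{proposition}

\begin{proof}
In this proof $C$ does not depend on $\mu$ or $c_0$. Put $\eps=\mu\sqrt n/D$, so that $e^{-c_0n}\le\eps\le1$ for large $n$. Let $\NN$ be a maximal $\eps$-separated subset of $\FF$ in the Hilbert--Schmidt norm. We claim that
\begin{equation} \label{eq:netsize}
|\NN|\le C^n\mu^{\delta n/2}\eps^{-kn}.
\end{equation}

The open balls of radius $\eps/2$ about the points of $\NN$ are disjoint. Since $\|L(U)\|\le D\hs{U}$ for all $U$, each point $U$ of these balls satisfies
\[ \hs{U}\le2\qquad\text{and}\qquad\tn{L(U)}\le3\mu\sqrt n. \]
Let $G$ be an $n\times k$ matrix of iid centered Gaussians of variance $1/n$. Each ball contains an open cube of side $\eps/\sqrt{kn}$, on which the density of $G$ is at least $(n/2\pi)^{kn/2}e^{-2n}$. So $G$ lies in any given ball with probability at least $e^{-2n}(\eps/4)^{kn}$.

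On the other hand, the coordinates $G_j\cdot\Bl_j$ of $L(G)$ are independent Gaussians with standard deviation at least $\gamma/2$. Reduced modulo $1$, each has density at most $C$, and so $\E\exp(-\tn{G_j\cdot\Bl_j}^2/\mu^2)\le C\mu$. By Markov's inequality,
\[ |\NN|\,e^{-2n}(\eps/4)^{kn}\le\Prob\big(\tn{L(G)}\le3\mu\sqrt n\big)\le e^{9n}(C\mu)^{|I|}. \]
This proves \eqref{eq:netsize}.

Next, take a Hilbert--Schmidt $\eps\sqrt n$-net $\NN'$ of $\{\Lambda\in\R^{k\times k}:\|\Lambda\|\le K\sqrt n\}$ with $|\NN'|\le C\eps^{-4}$. Suppose that $\EE_K$ occurs and $NV=V\Lambda$ with $V\in\FF$. Choose $V'\in\NN$ within $\eps$ of $V$, and $\Lambda'\in\NN'$ within $\eps\sqrt n$ of $\Lambda$. Then
\[ \hs{NV'-V'\Lambda'}=\hs{N(V'-V)+(V-V')\Lambda+V'(\Lambda-\Lambda')}\le3K\eps\sqrt n. \]
Require $2c_0\le c_1\mu^2$, so that $e^{-c_1\mu^2n}\le\eps^k$. As $V'\in\FF$ is unstructured, Lemma \ref{lem:smallball}(ii) shows that a fixed pair $(V',\Lambda')$ satisfies the last display with probability at most $C^n\eps^{kn}$. The probability in the proposition is therefore at most
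\[ C^n\mu^{\delta n/2}\eps^{-kn}\cdot C\eps^{-4}\cdot C^n\eps^{kn}\le(C\mu^{\delta/2})^ne^{4c_0n}. \]
Choose $\mu<\gamma/2$ with $C\mu^{\delta/2}\le e^{-2}$, and then $c_0<\min\{1/8,c_1\mu^2/2\}$.
\end{proof}

\subsection{Completing the Proof of the Structure Theorem}

Put $D_0=e^{c_0n}$.

\begin{proof}[Proof of Theorem \ref{thm:planes}]
Assume that $\EE_K$ and the conclusion of Lemma \ref{lem:short} hold. Let $V$ be an invariant frame that is not $(\gamma,\mu,D_0)$-unstructured, and let $\Ba_*$ be a shortest vector in the closure of the open set
\[ \big\{\Ba\in\R^k:\tn{V\Ba}<\min\{\gamma\|\Ba\|,\mu\sqrt n\}\big\}. \]
Then $\gamma\sqrt n\le\|\Ba_*\|\le D_0$ and $\tn{V\Ba_*}\le\mu\sqrt n$, and $V$ is $(\gamma,\mu,\|\Ba_*\|)$-unstructured. Round the coordinates of $\Ba_*$ toward zero to obtain $\Bh\in\Z^k$. Since $\|\Bh\|\le\|\Ba_*\|$ and $\|\Bh-\Ba_*\|\le2$, we have
\[ \gamma\sqrt n/2\le\|\Bh\|\le D_0,\qquad\tn{V\Bh}\le2\mu\sqrt n, \]
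and $V$ is $(\gamma,\mu,\|\Bh\|)$-unstructured. So the event in Proposition \ref{prop:net} occurs with $I=[n]$, $\Bl_j=\Bh$ and $D=\|\Bh\|$. There are at most $CD_0^2$ choices of $k$ and $\Bh$, and $CD_0^2e^{-n}\le Ce^{-n/2}$.
\end{proof}

\section{Structure of Scaled Eigenvectors} \label{sec:scaled}

Let $\psi$ satisfy Assumption \ref{assump}, and let $\BX$ be a vector of $n$ iid copies of $\psi$. The L\'evy concentration function of a fixed $\Bz\in\C^n$ is
\[ \rho_\psi(\Bz,t)=\sup_{u\in\C}\Prob(|\BX\cdot\Bz-u|\le t). \]
We will take $\psi$ to be a random sign in Section \ref{sec:complete}, and $\psi=\xi$ in the appendix.

\begin{theorem} \label{thm:scaled}
Let $\xi$ and $\psi$ satisfy Assumption \ref{assump}, and let $\Bb$ be as in Theorem \ref{thm:main}. Typically on $\EE_K$, every unit eigenvector $\Bv$ of $N$ satisfies
\[ \rho_\psi(\Bb\odot\Bv,t)\le Ct+Ce^{-cn}\qquad\text{for all }t\ge0. \]
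The constants depend only on $B,K,\delta$ and the parameters $q,T$ of $\xi$ and $\psi$.
\end{theorem}

\begin{proof}
For $\Bh\in(\Z+i\Z)^k$ with $\|\Bh\|\le D_0$, set
\[ I(\Bh)=\{j:|b_j|\le B,\ \sqrt n\le\|\re(b_j\Bh)\|\le D_0\}. \]
Whenever $|I(\Bh)|\ge\delta n/2$, apply Proposition \ref{prop:net} with $I=I(\Bh)$, $\Bl_j=\re(b_j\Bh)$ and $D=D_0$. There are at most $CD_0^4\le Ce^{n/2}$ choices of $k$ and $\Bh$. Combining this with Theorem \ref{thm:planes}, we find that typically on $\EE_K$,
\begin{equation} \label{eq:far}
\tn{\re(\Bb\odot V\Bh)_{I(\Bh)}}>2\mu\sqrt n
\end{equation}
for all such $\Bh$ and all invariant frames $V\in\R^{n\times k}$. Assume that this holds.

Let $\Bv$ be a unit eigenvector. As $N$ is real, the real span of $\re\Bv$ and $\im\Bv$ is invariant under $N$. Hence $\Bv=V\Ba$ for an invariant frame $V$ and a unit vector $\Ba\in\C^k$. We have $\|\re(b_j\Ba)\|^2+\|\re(ib_j\Ba)\|^2=|b_j|^2$, and replacing $\Bv$ by $i\Bv$ does not change $\rho_\psi(\Bb\odot\Bv,t)$. So we may assume that at least $\delta n/2$ indices $j$ satisfy
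\begin{equation} \label{eq:good}
|b_j|\le B\qquad\text{and}\qquad\|\re(b_j\Ba)\|\ge1/(2B).
\end{equation}
Put $\Bz=\re(\Bb\odot\Bv)$, $\theta_0=4B\sqrt n$ and $D_1=D_0/(2B)$. We show that $\Bz$, viewed as an $n\times1$ matrix, is $(\mu/(8B),\mu,D_1)$-unstructured.

First let $\theta_0\le\theta\le D_1$. Choose $\Bh\in(\Z+i\Z)^k$ with $\|\Bh-\theta\Ba\|\le1$, so that $\|\Bh\|\le D_0$. Every $j$ satisfying \eqref{eq:good} lies in $I(\Bh)$, because
\[ \sqrt n\le\theta/(2B)-B\le\|\re(b_j\Bh)\|\le B(\theta+1)\le D_0. \]
Thus \eqref{eq:far} applies. On the coordinates in $I(\Bh)$, the vectors $\theta\Bz$ and $\re(\Bb\odot V\Bh)$ differ by at most $B$ in norm. It follows that $\tn{\theta\Bz}\ge\mu\sqrt n$.

Now let $0<\theta<\theta_0$ and $r=\lceil\theta_0/\theta\rceil$. Then $\theta_0\le r\theta\le2\theta_0\le D_1$, and subadditivity gives
\[ \tn{\theta\Bz}\ge\frac{\tn{r\theta\Bz}}{r}\ge\frac{\mu\sqrt n\,\theta}{2\theta_0}=\frac{\mu\theta}{8B}. \]
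So $\Bz$ is unstructured as claimed.

Finally, $|\BX\cdot(\Bb\odot\Bv)-u|\le t$ implies $|\BX\cdot\Bz-\re u|\le t$. The theorem follows from Lemma \ref{lem:smallball}(ii), applied to $\psi$ with $r=k=s=1$ and $\eps=\max\{t,\mu\sqrt n/D_1\}$.
\end{proof}

\begin{remark}
For $\Bb=\1$ only the last paragraph of this proof is needed. Indeed, we may assume $1/2\le\|\re\Ba\|\le1$, and then $\re\Bv=V\re\Ba$ is $(\gamma/2,\mu,D_0)$-unstructured by Theorem \ref{thm:planes}.
\end{remark}

\section{Proofs of the Main Results} \label{sec:complete}

To take a union bound over eigenvectors we need the following lemma, which is proved in Appendix \ref{app}.

\begin{lemma} \label{lem:lines}
Let $\xi$ satisfy Assumption \ref{assump}. Typically on $\EE_K$, every eigenspace of $N$ in $\C^n$ is one-dimensional.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Bs$ be a vector of iid uniform signs, independent of $N$, and let $S$ be the diagonal matrix with diagonal $\Bs$. Since $\xi$ is symmetric, $SNS$ has the same law as $N$. It has the same norm as $N$, and its unit eigenvectors are the vectors $S\Bv$, where $\Bv$ is a unit eigenvector of $N$. As $\Bb^\tp S\Bv=\Bs\cdot(\Bb\odot\Bv)$, the probability to be bounded equals
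\[ \Prob\big(\EE_K\text{ and }\exists\text{ unit eigenvector }\Bv\text{ of }N\text{ with }|\Bs\cdot(\Bb\odot\Bv)|\le t\big). \]
At a cost of $Ce^{-cn}$, we may condition on a matrix $N$ that satisfies the conclusions of Lemma \ref{lem:lines} and of Theorem \ref{thm:scaled}, with $\psi$ a uniform sign. Such a matrix has at most $n$ unit eigenvectors up to phase. For each of them, $|\Bs\cdot(\Bb\odot\Bv)|\le t$ has probability at most $Ct+Ce^{-cn}$. A union bound finishes the proof, after decreasing $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:control}]
If $(N,\Bb)$ is not controllable, then by the Cayley--Hamilton theorem the space $\{\Bv\in\C^n:\Bv^\tp N^j\Bb=0\text{ for all }j\ge0\}$ is nonzero. It is invariant under $N^\tp$, so it contains an eigenvector of $N^\tp$, and this eigenvector satisfies $\Bb^\tp\Bv=0$. Apply Theorem \ref{thm:main} to $N^\tp$ with $t=0$.
\end{proof}

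\appendix

\section{Dimensions of Eigenspaces} \label{app}

\begin{proof}[Proof of Lemma \ref{lem:lines}]
Let $N^{(r)}$ be the upper left $r\times r$ submatrix of $N$. For $n/2\le r<n$ write
\[ N^{(r+1)}=\begin{pmatrix}N^{(r)}&\By\\ \Bx^\tp&*\end{pmatrix}. \]
The vectors $\Bx$ and $\By$ have iid entries and are independent of $N^{(r)}$. For each of the at most $r$ eigenvalues $\lambda$ of $N^{(r)}$, choose a unit eigenvector $\Bv_\lambda$ of $N^{(r)}$ and a unit eigenvector $\Bw_\lambda$ of its transpose, depending only on $N^{(r)}$.

On $\EE_K$ we have $\|N^{(r)}\|\le2K\sqrt r$. Apply Theorem \ref{thm:scaled} to $N^{(r)}$ and to its transpose, with $2K$ in place of $K$ and with $\Bb=\1$, $\psi=\xi$ and $t=0$. A union bound over $\lambda$ and $r$ shows that, typically on $\EE_K$,
\begin{equation} \label{eq:border}
\Bx\cdot\Bv_\lambda\ne0\quad\text{and}\quad\By\cdot\Bw_\lambda\ne0
\end{equation}
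for all $n/2\le r<n$ and all eigenvalues $\lambda$ of $N^{(r)}$. Assume that this holds.

Take any $\lambda\in\C$ and put $d_r=\dim\ker(N^{(r)}-\lambda)$. If $d_r=0$, then $d_{r+1}\le1$. If $d_r\ge1$, then by \eqref{eq:border} the vector $\By$ is outside the column space of $N^{(r)}-\lambda$, and $\Bx^\tp$ is outside its row space. Adding the new column and the new row therefore raises the rank by two, so $d_{r+1}=d_r-1$. In both cases $d_{r+1}\le\max\{d_r-1,1\}$. Starting from $r_0=\lceil n/2\rceil$, where $d_{r_0}\le r_0$, we conclude that
\[ d_n\le\max\{r_0-(n-r_0),1\}=1. \qedhere \]
\end{proof}

\end{document}
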